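# Smaller alignment index (SALI): Bounding the misclassification of ordered orbits far from integrability

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the volume of ordered orbits that the smaller alignment index (SALI) can mistake for chaotic. The result holds for every $C^2$ symplectic twist map of dimension $2n$, and it covers all orbits on invariant Lagrangian graphs. No small parameter, action–angle variables or Diophantine condition is needed. For $n\ge2$, the ordered initial conditions with $\mathrm{SALI}(N)<\theta$ have volume at most $C\theta^{1/(n+1)}$, with $C$ independent of the number $N$ of iterations. For 2D maps the bound is $CN\theta^{1/2}$, and the exponent $1/2$ is optimal. We also prove that on almost every such orbit the deviation vectors grow linearly, and the generalized alignment indices obey their predicted power laws, in the sense of distribution in time. Finally, we give a stopping rule with a guaranteed error volume, which also detects chaos when the two largest Lyapunov exponents coincide.

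## 1 Introduction

Numerical studies of conservative systems depend on a reliable way of sorting orbits into ordered and chaotic ones. The classical tool is the maximal Lyapunov characteristic number (LCN) [1], the limit of
$$L_N=\frac1N\ln\frac{|\xi(N)|}{|\xi(0)|},$$
where $\xi$ is a deviation vector. This limit is approached slowly, and faster indicators have been sought.

The SALI [2] measures the alignment of two deviation vectors. Skokos, Antonopoulos, Bountis and Vrahatis [3] found numerically that it collapses for chaotic orbits. For ordered orbits it fluctuates about a positive value, or decays as a power in 2D maps. They regarded a very small SALI as conclusive evidence of chaos.

The behavior on chaotic orbits was explained in [4] and follows from Oseledets' theorem. The behavior on ordered orbits was explained for an integrable system in [5]. The most complete account is that of the generalized alignment index (GALI) [6, 7]. On $n$-dimensional tori it predicts
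$$\mathrm{GALI}_k\propto\text{const}\quad(2\le k\le n),\qquad \mathrm{GALI}_k\propto N^{-2(k-n)}\quad(n<k\le 2n).\tag{1}$$

These derivations assume action–angle variables near the orbit. On a smooth Diophantine torus with nondegenerate twist, the required normal form of the tangent map is a theorem [8]. Its constants depend on the torus, however, and they deteriorate near separatrices, where misclassification occurs. The convergence theorems for weighted Birkhoff averages [9] likewise assume a smooth Diophantine conjugacy. Without such hypotheses, the closest results we know assert only that Lyapunov exponents vanish, for example in convex systems foliated by invariant graphs [10]. Subexponential growth gives neither (1) nor a bound at a finite time.

Here we remove these hypotheses for twist maps and obtain error bounds valid at every $N$. Section 2 gives the definitions, Section 3 the results and their proofs, and Section 4 the applications.

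Several tools are classical. We use the Green bundle in the discrete form of Bialy and MacKay [11] (see also [12]). The comparison of Jacobi determinants with volume growth goes back to Freire and Mañé [13] and Croke [14]. The principle that a tight cocycle reduces to a compact group is due to Schmidt [15]. The new steps are an $O(1/N)$ bound for the inverse of the Jacobi matrix and a proof that the cocycle on the Green bundle is tight.

## 2 Definition of the indices and of the ordered orbits

Let $\mathbb T^n=\mathbb R^n/(2\pi\mathbb Z)^n$, and let $m$ be Lebesgue measure on $\mathbb T^n\times\mathbb R^n$. A *twist map* $T(x,p)=(y,p')$ is defined by
$$p=-S_1(x,y),\qquad p'=S_2(x,y),$$
where subscripts denote derivatives in the first and second argument. We assume that:

- $S$ is $C^2$, and $S(x+e,y+e)=S(x,y)$ for $e\in(2\pi\mathbb Z)^n$;
- $y\mapsto S_1(x,y)$ and $x\mapsto S_2(x,y)$ are diffeomorphisms of $\mathbb R^n$;
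- $S(x,y)/|y-x|\to\infty$ as $|y-x|\to\infty$.

The orbit of $z$ is written $T^kz=(x_k,p_k)$, with $x_k$ lifted to $\mathbb R^n$. Deviation vectors evolve by $\xi(N)=DT^N(z)\xi(0)$. With hats denoting unit vectors,
$$\mathrm{SALI}=\min\{|\hat\xi_1-\hat\xi_2|,\,|\hat\xi_1+\hat\xi_2|\},\qquad \mathrm{GALI}_k=\|\hat\xi_1\wedge\dots\wedge\hat\xi_k\|.$$
Since $\mathrm{GALI}_2=\mathrm{SALI}\,(1-\mathrm{SALI}^2/4)^{1/2}$, we have
$$\mathrm{GALI}_2\le\mathrm{SALI}\le\sqrt2\,\mathrm{GALI}_2 .$$
We also use the volume $V(N)=\|\xi_1(N)\wedge\dots\wedge\xi_n(N)\|$, whose growth rate is studied in [1].

We call an orbit *ordered* if it lies on an invariant Lagrangian graph $p=\nabla w(x)$, where $w$ is $C^1$ and $\nabla w$ is periodic. The torus need only be continuous, and the motion on it is arbitrary.

An orbit is *minimizing* if each finite segment minimizes $\sum S(x_k,x_{k+1})$ among all sequences with the same endpoints. Let $M_\rho$ be the set of points whose full orbit is minimizing and satisfies $|x_{k+1}-x_k|\le\rho$ for all $k$. This set is compact and invariant. The following fact is well known [16]; we include a proof at this regularity.

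**Lemma 1.** *Every invariant Lagrangian graph is contained in some $M_\rho$.*

*Proof.* Put $\tilde S(x,y)=S(x,y)+w(x)-w(y)$. For fixed $y$, this function tends to $+\infty$ as $|x|\to\infty$. Its only critical point $x(y)$ is the position of $T^{-1}(y,\nabla w(y))$. This point depends continuously on $y$, and $\tilde S_2(x(y),y)=0$.

Let $\phi(y)=\min_x\tilde S(x,y)$. Then
$$\tilde S(x(y'),y')-\tilde S(x(y'),y)\le\phi(y')-\phi(y)\le\tilde S(x(y),y')-\tilde S(x(y),y).$$
Both bounds are $o(|y'-y|)$, so $\phi$ is constant. Thus every step of an orbit on the graph attains the global minimum of $\tilde S$. The terms $w$ telescope, so the orbit is minimizing. Finally, $y-x(y)$ is continuous and periodic, hence bounded. ∎

From now on $M=M_\rho$, and $v$ is $(2\pi)^n$ times the volume of the ball of radius $\rho$ in $\mathbb R^n$. Let $\ell\ge1$ bound the norms of $S_{11}$, $S_{22}$, $S_{12}$ and $S_{12}^{-1}$ on $|y-x|\le\rho$. Constants $C$ depend only on $n$ and $\ell$.

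## 3 Behavior of the SALI for ordered orbits

### 3.1 Statement of the results

**Theorem 1.** *The following hold for every $N\ge1$.*

*(a) Let $n\ge2$, and let $\xi_1(0),\xi_2(0)$ be orthonormal vectors in momentum directions, so that $dx=0$. Then*
$$\int_M\mathrm{SALI}(N)^{-1/(n+1)}dm\le Cv,\qquad\int_M\mathrm{SALI}(N)^{-1}dm\le CvN^n .$$
*The first bound also holds in expectation if $\xi_1(0),\xi_2(0)$ are independent standard Gaussian vectors in $\mathbb R^{2n}$.*

*(b) For $n=1$ and any orthonormal initial vectors, $\int_M\mathrm{SALI}(N)^{-1/2}dm\le CvN$.*

*(c) For any $n$ and any unit initial vectors, $\int_MV(N)\,dm\le CvN^n$.*

Markov's inequality turns these into bounds on misclassification:
$$m\{z\in M:\mathrm{SALI}(N)<\theta\}\le
\begin{cases}Cv\,\min\{\theta^{1/(n+1)},\,N^n\theta\},&n\ge2,\\[2pt] CvN\theta^{1/2},&n=1.\end{cases}\tag{2}$$

For long times we need a precise meaning for "fluctuates about a positive value". We say that a positive sequence $y_N$ *has a plateau* if two conditions hold:

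- the empirical distributions of $y_1,\dots,y_N$ converge weakly to a probability measure on $(0,\infty)$;
- the geometric means $(y_1\cdots y_N)^{1/N}$ converge to a finite positive limit.

**Theorem 2.** *For almost every $z\in M$ there are symplectic matrices $\Pi_N$, whose empirical distributions converge to a probability measure on $Sp(2n,\mathbb R)$, such that*
$$DT^N(z)=\Pi_N\begin{pmatrix}I&Y_N\\0&I\end{pmatrix}\Pi_0^{-1},\qquad \frac{Y_N}{N}\to I.\tag{3}$$
*For such $z$ and almost every choice of initial vectors, each of the following has a plateau:*

- *$|\xi(N)|/N$;*
- *$\mathrm{SALI}(N)$ if $n\ge2$, and $N^2\,\mathrm{SALI}(N)$ if $n=1$;*
- *$\mathrm{GALI}_k(N)$ for $2\le k\le n$, and $N^{2(k-n)}\mathrm{GALI}_k(N)$ for $n<k\le2n$.*

Both theorems are trivial if $m(M)=0$. We therefore assume $m(M)>0$ and write $\mathbb E$ for the mean with respect to the invariant probability $\mu=m|_M/m(M)$.

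### 3.2 The tangent map along a minimizing orbit

Set
$$b_k=-S_{12}(x_k,x_{k+1}),\qquad a_k=S_{11}(x_k,x_{k+1})+S_{22}(x_{k-1},x_k).$$
A deviation vector $(\eta_k,dp_k)$ satisfies
$$dp_k=b_k\eta_{k+1}-S_{11}(x_k,x_{k+1})\eta_k,\qquad b_k\eta_{k+1}=a_k\eta_k-b_{k-1}^{\top}\eta_{k-1}.\tag{4}$$

The second variation
$$Q(\eta)=\sum_k\big(\langle a_k\eta_k,\eta_k\rangle-2\langle\eta_k,b_k\eta_{k+1}\rangle\big)$$
is nonnegative on finitely supported sequences. It is in fact positive definite, because a null sequence solves (4) and vanishes at two consecutive sites.

Define $\langle X^{(j)}(z)\eta_0,\eta_0\rangle$ as the minimum of $Q$ over sequences supported in $[-j+1,0]$ with the given value $\eta_0$. These positive definite matrices decrease with $j$. Minimizing over one more variable gives
$$X^{(j+1)}(Tz)=a_1-b_0^{\top}X^{(j)}(z)^{-1}b_0 .$$
The left side is positive, so $X^{(j)}(z)^{-1}\le2\ell^3I$. Also $X^{(j)}\le a_0\le2\ell I$. Hence $X=\lim_jX^{(j)}$ is a Borel function on $M$, and $X_k=X(T^kz)$ solves
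$$X_k=a_k-b_{k-1}^{\top}X_{k-1}^{-1}b_{k-1}.\tag{5}$$

Put $u(z)=b_0^{-1}X_0$, $u_k=u(T^kz)$ and $\Lambda=2\ell^5$. Then
$$\Lambda^{-1}I\le X^{-1}\le\Lambda I,\qquad uX^{-1}u^{\top}=b_0^{-1}Xb_0^{-\top}\ge\Lambda^{-1}I,\qquad\|u^{\pm1}\|\le\Lambda.\tag{6}$$

Introduce $\zeta_k=b_k\eta_{k+1}-X_k\eta_k$. By (4), $\zeta_k=dp_k-G_k\eta_k$, where $G_k=X_k-S_{11}(x_k,x_{k+1})$ is symmetric and has norm at most $3\ell$. Equations (4) and (5) become
$$\eta_{k+1}=u_k(\eta_k+X_k^{-1}\zeta_k),\qquad\zeta_{k+1}=u_k^{-\top}\zeta_k .$$
To solve them, define
$$U_k=u_{k-1}\cdots u_0,\qquad\Gamma_k=U_k^{-1}X_k^{-1}U_k^{-\top},\qquad\Sigma_N=\sum_{k<N}\Gamma_k,\qquad\tilde\Sigma_N=U_N\Sigma_NU_N^{\top},$$
with $U_0=I$. We obtain
$$DT^N=K_N\begin{pmatrix}U_N&B_N\\0&U_N^{-\top}\end{pmatrix}K_0^{-1},\qquad K_k=\begin{pmatrix}I&0\\G_k&I\end{pmatrix},\qquad B_N=U_N\Sigma_N=\frac{\partial x_N}{\partial p_0}.\tag{7}$$

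The definitions give the two recursions
$$u\,\Sigma_{N+1}(z)\,u^{\top}=uX^{-1}u^{\top}+\Sigma_N(Tz),\qquad\tilde\Sigma_{N+1}=u_N(\tilde\Sigma_N+X_N^{-1})u_N^{\top}.\tag{8}$$
By (6), both $\Sigma_N$ and $\tilde\Sigma_N$ are at least $\Lambda^{-1}I$ for $N\ge1$. Since $B_N\Sigma_N^{-1}B_N^{\top}=\tilde\Sigma_N$, the matrix $\tilde\Sigma_N^{-1/2}B_N\Sigma_N^{-1/2}$ is orthogonal. Therefore
$$\|B_N^{-1}\|\le\big(\|\Sigma_N^{-1}\|\,\|\tilde\Sigma_N^{-1}\|\big)^{1/2}\le\Lambda.\tag{9}$$

The middle matrix in (7) equals
$$\begin{pmatrix}I\\\tilde\Sigma_N^{-1}\end{pmatrix}B_N\begin{pmatrix}\Sigma_N^{-1}&I\end{pmatrix}-\begin{pmatrix}0&0\\B_N^{-\top}&0\end{pmatrix}.$$
Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values. Weyl's inequalities and (9) give the upper bound in
$$\sigma_i(B_N)\le\sigma_i(DT^N)\le C\sigma_i(B_N),\qquad1\le i\le n.\tag{10}$$
The lower bound holds because $B_N$ is a block of $DT^N$.

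### 3.3 Two integral estimates

**Lemma 2.** *Two minimizing orbits with the same $x_0$ and the same lifted $x_N$ coincide. Consequently,*
$$\int_M|\det B_N|\,dm\le vN^n .$$

*Proof.* Let $(x_k)$ and $(x'_k)$ be the two orbits. Their segments from $0$ to $N$ have equal action. Hence $x_{-1},x_0,x'_1,\dots,x'_N$ has the same action as $x_{-1},\dots,x_N$ and is also minimal. Stationarity at $x_0$ gives $p'_0=p_0$.

For fixed $x_0$, the $C^1$ map $p_0\mapsto x_N$ is thus injective on the fiber of $M$. Its image lies in a ball of radius $N\rho$. Apply the area formula and integrate over $x_0$. ∎

**Lemma 3.** *We have $\mathbb E\ln|\det u|=0$. If $F_N=\mathbb E\ln\det\Sigma_N$ and $\kappa=\ln(\Lambda^nv/m(M))$, then*
$$0\le F_N-n\ln N-F_1\le\kappa.\tag{11}$$

*Proof.* Let $\chi=\mathbb E\ln|\det u|$. We have
$$\ln|\det B_N|=\ln|\det U_N|+\ln\det\Sigma_N=-\ln|\det U_N|+\ln\det\tilde\Sigma_N .$$
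Taking means, and using Jensen's inequality with Lemma 2,
$$N|\chi|-n\ln\Lambda\le\mathbb E\ln|\det B_N|\le n\ln N+\ln(v/m(M)).$$
Letting $N\to\infty$ gives $\chi=0$. It follows that
$$F_N=\mathbb E\ln|\det B_N|=\mathbb E\ln\det\tilde\Sigma_N .$$
The upper bound in (11) now follows from $F_1\ge-n\ln\Lambda$. The lower bound follows from the concavity of $\ln\det$, since $\mathbb E\ln\det\Gamma_k=F_1$ for every $k$. ∎

Lemma 2 limits how large $B_N$ can be. The next estimate shows that $B_N$ is rarely much smaller than $N$ in any direction.

**Lemma 4.** $\displaystyle\int_M\|B_N^{-1}\|\,dm\le(3\Lambda)^{n+1}\,v/N$.

*Proof.* Let $Z_k$ stand for either $\Sigma_k$ or $\tilde\Sigma_k$. By (6), (8), the invariance of $\mu$ and $\chi=0$,
$$F_{k+1}-F_k\ge\mathbb E\ln\det(I+\Lambda^{-1}Z_k^{-1})\ge\frac{\ln2}{\Lambda}\,\mathbb E\operatorname{tr}Z_k^{-1}.$$
The last step uses $\Lambda^{-1}Z_k^{-1}\le I$ and $\ln(1+t)\ge t\ln2$ on $[0,1]$.

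The sequence $\mathbb E\operatorname{tr}Z_k^{-1}$ is nonincreasing. Indeed, $\Sigma_{k+1}\ge\Sigma_k$, and the first identity in (8) gives $\tilde\Sigma_{k+1}(z)\ge\tilde\Sigma_k(Tz)$.

Sum over $\lceil N/2\rceil\le k\le N$. There are at least $N/2$ terms, and (11) gives $F_{N+1}-F_{\lceil N/2\rceil}\le n\ln3+\kappa$. Hence
$$\mathbb E\operatorname{tr}Z_N^{-1}\le3\Lambda(n\ln3+\kappa)/N .$$
By (9), the same bound holds for $\mathbb E\|B_N^{-1}\|$. Multiply by $m(M)$ and use
$$m(M)(n\ln3+\kappa)=m(M)\ln\frac{(3\Lambda)^nv}{m(M)}\le(3\Lambda)^nv.\qquad∎$$

### 3.4 Finite times: proof of Theorem 1

(a) Take orthonormal initial vectors in momentum directions. The distance from $\xi_2(N)$ to the line through $\xi_1(N)$ is at least $\sigma_n(B_N)$, as one sees from their $x$-components. By (10), $|\xi_2(N)|\le C\sigma_1(B_N)$. Therefore
$$\mathrm{SALI}(N)^{-1}\le C\,\frac{\sigma_1(B_N)}{\sigma_n(B_N)}\le C\,|\det B_N|\;\|B_N^{-1}\|^{n}.\tag{12}$$
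Hölder's inequality and Lemmas 2 and 4 give
$$\int_M\mathrm{SALI}(N)^{-\frac1{n+1}}dm\le C\,(vN^n)^{\frac1{n+1}}\,(v/N)^{\frac n{n+1}}=Cv .$$
The powers of $N$ cancel exactly. The second bound follows from (12), (9) and Lemma 2.

For Gaussian initial vectors, let $\Delta$ be the determinant of their components along the first two right singular vectors of $DT^N$. Then
$$\mathrm{GALI}_2(N)\ge\frac{\sigma_2(DT^N)}{\sigma_1(DT^N)}\cdot\frac{|\Delta|}{|\xi_1(0)|\,|\xi_2(0)|}.$$
By (10), the first factor is at least $\sigma_n(B_N)/(C\sigma_1(B_N))$. The law of the second factor depends only on $n$. Moreover, $|\Delta|$ is distributed as a product of independent $\chi_2$ and $\chi_1$ variables, so it has negative moments of every order below 1. By Cauchy–Schwarz, the second factor has a finite negative moment of order $1/(n+1)\le1/3$. The preceding argument applies again.

(b) Area preservation and (10) give
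$$\mathrm{SALI}(N)\ge\big(|\xi_1(N)|\,|\xi_2(N)|\big)^{-1}\ge(CB_N^2)^{-1}.$$
Now apply Lemma 2.

(c) By (10), $V(N)\le\sigma_1(DT^N)\cdots\sigma_n(DT^N)\le C|\det B_N|$. Apply Lemma 2. ∎

### 3.5 Long times: proof of Theorem 2

*Step 1: the matrices $U_k$ are tight on average.* For positive definite matrices $P,P'$, let $d(P,P')$ be the least $s$ with $e^{-s}P\le P'\le e^sP$. This is a metric, and it is invariant under $P\mapsto gPg^{\top}$.

Put $A_N=\Sigma_N/N$, and let $t_{k,i}$ be the eigenvalues of $A_N^{-1}\Gamma_k$. These matrices average to $I$ over $k<N$, so
$$\frac1N\sum_{k<N}\sum_i(t_{k,i}-1-\ln t_{k,i})=\ln\det A_N-\frac1N\sum_{k<N}\ln\det\Gamma_k .$$
By Lemma 3, the mean of the right side is at most $\kappa$. Each summand on the left is nonnegative and is at least $|\ln t_{k,i}|-1$. Hence
$$\frac1N\sum_{k<N}\mathbb E\,d(A_N,\Gamma_k)\le1+\kappa.\tag{13}$$

Since $\Gamma_{j+i}(z)=U_j^{-1}\Gamma_i(T^jz)U_j^{-\top}$, the mean $\mathbb E\,d(\Gamma_j,\Gamma_{j+i})$ does not depend on $j$. Apply (13) at time $2N$ and use the triangle inequality. The sum of $\mathbb E\,d(\Gamma_j,\Gamma_k)$ over $j,k<2N$ is then at most $8N^2(1+\kappa)$. Each difference $|j-k|<N$ occurs at least $2N$ times. Thus
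$$\frac1N\sum_{i<N}\mathbb E\,d(\Gamma_0,\Gamma_i)\le4(1+\kappa),\qquad\mathbb E\,d(\Gamma_0,A_N)\le5(1+\kappa),\tag{14}$$
where the second bound follows from the first and (13).

By (6),
$$d(\Gamma_0,\Gamma_i)\ge2\ln\max\{\|U_i\|,\|U_i^{-1}\|\}-2\ln\Lambda .$$
So the averages over $i<N$ of the laws of $(T^iz,U_i(z))$ form a tight family on $M\times GL(n,\mathbb R)$.

*Step 2: $A_N$ converges.* Let $\hat\mu$ be a limit point of that family. Its first marginal is $\mu$. We claim that it is invariant under $\hat T(z,g)=(Tz,u(z)g)$.

By Lusin's theorem, $u$ is continuous on a closed set whose complement has $\mu$-measure less than $\varepsilon$. Let $\varphi$ be bounded and continuous. By Tietze's theorem, $\varphi\circ\hat T$ agrees with a continuous function with the same bound, outside a set of mass less than $\varepsilon$ for every measure with marginal $\mu$. The integrals of $\varphi\circ\hat T$ therefore pass to the limit. The usual telescoping argument then proves the claim.

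Consider the positive definite function $\Phi(z,g)=g^{-1}X(z)^{-1}g^{-\top}$. Its Birkhoff averages under $\hat T$ are $g^{-1}A_N(z)g^{-\top}$. Their traces converge $\hat\mu$-almost everywhere to the conditional expectation of $\operatorname{tr}\Phi$ on the invariant sets, which a priori may be infinite.

By (14) and Fatou's lemma, $\liminf_Nd(\Gamma_0,A_N)<\infty$ almost everywhere. This conditional expectation is therefore finite. Birkhoff's theorem now applies to $\Phi$ on each invariant set where it is bounded, and the limit is positive definite because $\Phi$ is. Hence, for $\mu$-almost every $z$,
$$A_N(z)\to\Omega(z)>0 .$$
Fatou's lemma and (14) also show that $d(I,\Omega)$ is integrable.

*Step 3: the normal form.* Dividing the first identity in (8) by $N$ gives $u\,\Omega(z)\,u^{\top}=\Omega(Tz)$. With $W=\Omega^{1/2}$, the matrix $r(z)=W(Tz)^{-1}u(z)W(z)$ is therefore orthogonal. Put
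$$O_N=r(T^{N-1}z)\cdots r(z),\qquad W_N=W(T^Nz),$$
so that $U_N=W_NO_NW_0^{-1}$. Substitution in (7) gives (3), with
$$\Pi_N=K_N\begin{pmatrix}W_NO_N&0\\0&W_N^{-1}O_N\end{pmatrix},\qquad Y_N=W_0^{-1}\Sigma_NW_0^{-1}.$$

The map $(z,O)\mapsto(Tz,r(z)O)$ preserves the product of $\mu$ with Haar measure on $O(n)$. Along its orbit through $(z,O)$, the matrices $\Pi_N\operatorname{diag}(O,O)$ are the values of a single measurable function whose log-norm is integrable. Apply Birkhoff's theorem and multiply on the right by $\operatorname{diag}(O,O)^{-1}$. For almost every $z$, the empirical distributions of $\Pi_N$ converge to a probability measure, and
$$\lim_{t\to\infty}\ \limsup_{N\to\infty}\ \frac1N\sum_{j\le N}\ln\|\Pi_j\|\;\mathbf 1_{\{\|\Pi_j\|>t\}}=0.\tag{15}$$

*Step 4: the indices.* Write $w_i=\Pi_0^{-1}\xi_i(0)=(\alpha_i,\beta_i)$. The middle matrix in (3) is
$$H_N=D_Ne^{N\mathcal N}D_N^{-1},\qquad\mathcal N(\alpha,\beta)=(\beta,0),\qquad D_N=\operatorname{diag}(Y_N/N,\,I)\to I .$$

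On $k$-vectors, each application of $\mathcal N$ replaces one $\beta$-factor by an $\alpha$-factor. The number of $\alpha$-factors ranges from $\max(0,k-n)$ to $\min(k,n)$. Thus $e^{N\mathcal N}$ acts as a polynomial in $N$ of degree at most $q=\min(k,2n-k)$.

The coefficient of $N^q$ is not zero. To see this for $k\le n$, test it on $(0,e_1),\dots,(0,e_k)$, where $e_j$ is the standard basis. For $k>n$, test it on $(0,e_1),\dots,(0,e_n),(e_1,0),\dots,(e_{k-n},0)$. So, for almost all initial vectors,
$$N^{-q}\,H_Nw_1\wedge\dots\wedge H_Nw_k\to\omega\ne0,\qquad N^{-1}H_Nw_i\to(\beta_i,0)\ne0 .$$

It follows that $N^{k-q}\mathrm{GALI}_k(N)=f_N(\Pi_N)$, where $f_N$ converges uniformly on compact sets to the positive continuous function
$$f(\Pi)=\frac{\|(\wedge^k\Pi)\,\omega\|}{\prod_i|\Pi(\beta_i,0)|}.$$
Symplectic matrices satisfy $\|\Pi^{-1}\|=\|\Pi\|$. Hence, for large $N$,
$$|\ln f_N(\Pi)|\le\text{const}+2k\ln\|\Pi\| .$$
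Step 3 gives the convergence of the empirical distributions, and (15) gives that of the geometric means. Since $k-q=\max\{0,2(k-n)\}$, the statements about the GALIs follow.

The same argument applies to $|\xi(N)|/N$. Finally, $\mathrm{SALI}/\mathrm{GALI}_2$ is a continuous function of $\mathrm{GALI}_2$ with values in $[1,\sqrt2]$, and it equals 1 at 0. This gives the statements about the SALI. ∎

## 4 Applications of the bounds

### 4.1 A stopping rule with a guaranteed error

In practice an index is monitored until it first crosses a threshold, so we need a bound covering all times at once. Let $\lambda_1\ge\dots\ge\lambda_{2n}$ be the Lyapunov exponents. We recall Oseledets' theorem in the form used in [1]. For almost every point of a compact invariant set, and almost all initial vectors,
$$N^{-1}\ln\|\xi_1(N)\wedge\dots\wedge\xi_k(N)\|\to\lambda_1+\dots+\lambda_k .\tag{16}$$
The exponents come in opposite pairs, so $h=\lambda_1+\dots+\lambda_n\ge\lambda_1$.

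**Corollary.** *Start with $n$ unit vectors, and declare an orbit chaotic at the first $N$ for which $V(N)>N^{n+2}/\theta$. The points of $M$ ever declared chaotic have volume at most $Cv\theta$. On every orbit satisfying (16) with $\lambda_1>0$, the rule stops after*
$$(1+o(1))\,\frac{\ln(1/\theta)}{h}\quad\text{iterations, as }\theta\to0 .$$

*Proof.* By Theorem 1(c), the points of $M$ that cross the threshold at time $N$ have volume at most $Cv\theta N^{-2}$. Sum over $N$. The second claim follows from $\ln(V(N)/N^{n+2})=hN+o(N)$. ∎

For $n\ge2$ and initial vectors in momentum directions, (2) gives the same error bound for the rule $\mathrm{SALI}(N)<\theta N^{-n-2}$. However, the generic decay rate of the SALI is $\lambda_1-\lambda_2\le h$, and it vanishes when $\lambda_1=\lambda_2$. The volume rule needs no gap between exponents.

### 4.2 Symplectic maps

The theorems apply to $S=\frac12|y-x|^2+\Psi(y)$ for every periodic $C^2$ function $\Psi$, however large. This includes the Froeschlé map and chains of coupled standard maps.

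The choice $\Psi=\nu\cos y$ with $\nu\ge0$ gives the 2D map of [3], for which the constants are easy to compute. Let $\mathcal M$ be the part of $\bigcup_\rho M_\rho$ with $-\pi\le p<\pi$. For integer $j$, replacing $x_k$ by $x_k+2\pi jk$ changes the action of a segment by an amount depending only on its endpoints. It therefore preserves minimality. By Lemma 2, $p\mapsto x_N \bmod 2\pi N$ is injective on each fiber of $\mathcal M$, and so
$$\int_{\mathcal M}B_N\,dm\le(2\pi)^2N .\tag{17}$$

Here (4) reads
$$\eta_{k+1}=a_k\eta_k-\eta_{k-1},\qquad dp_k=\eta_{k+1}-\eta_k,\qquad a_k\le2+\nu .$$
Let $\eta^i$ be the solution with $\eta^i_i=0$ and $\eta^i_{i+1}=1$. By (7), $\eta^i_k=B_{k-i}(T^iz)>0$ for $k>i$. The recursion then gives $|\eta^i_{k+1}-\eta^i_k|\le(1+\nu)\eta^i_k$ for $k>i$. The identity $\eta^{-1}=a_0\eta^0-\eta^1$ gives $\eta^1_N\le(2+\nu)B_N$.

The initial vectors $(1,0)$ and $(0,1)$ used in [3] correspond to $\eta^0-\eta^1$ and $\eta^0$. Therefore, for $N\ge2$,
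$$|\xi_1(N)|^2\le(1+\nu)^2\big(1+(3+\nu)^2\big)B_N^2,\qquad|\xi_2(N)|^2\le\big(1+(1+\nu)^2\big)B_N^2 .$$

For the value $\nu=0.5$ of [3], this gives $\mathrm{SALI}(N)\ge1/(10B_N^2)$. By (17), the ordered orbits with $\mathrm{SALI}(N)<\theta$ occupy a fraction at most
$$N\sqrt{10\,\theta}$$
of the phase space. At $N=200$ and $\theta=10^{-16}$, the values reported in [3] for a chaotic orbit, this fraction is below $10^{-5}$.

### 4.3 Hamiltonian flows and optimality of the exponents

Let $H(x,p)$ be a $C^2$ Hamiltonian on $\mathbb T^n\times\mathbb R^n$ with bounded second derivatives and $H_{pp}\ge cI$ for some $c>0$. Its time-$\tau$ map satisfies
$$\frac{\partial x(\tau)}{\partial p}=\int_0^\tau H_{pp}\,dt+O(\tau^2)$$
uniformly. For small $\tau$, the map $p\mapsto x(\tau)$ is thus strongly monotone, hence a diffeomorphism. The same holds backwards in time, with the opposite sign. The action is then a generating function as in Section 2, and it is superlinear because the Lagrangian is. All our results apply at the times $t=N\tau$.

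**Proposition.** *The exponents $1$ in the second bound of Theorem 1(a), $1/2$ in (b) and $1$ in (c) cannot be increased, even if any power of $N$ is allowed on the right.*

*Proof.* Take $H=\frac12|p|^2+\cos x_1$, a pendulum together with $n-1$ free rotors. We drop the index 1 from the pendulum variables. Its rotating orbits lie on the graphs
$$p=\big(2E+4\sin^2(x/2)\big)^{1/2},\qquad E>0 .$$
For large $t$, consider those with $x(0)\in[-2,-1]$ and $x(t)\in[1,2]$, and take the rotor momenta in $[0,1]$. These orbits all lie in one $M_\rho$.

The relation $t=\int_{x(0)}^{x(t)}dx/p=\ln(1/E)+O(1)$ gives $E\asymp e^{-t}$. Differentiating it at fixed $t$ and $x(0)$ gives
$$\frac{\partial x(t)}{\partial E}=p(t)\int_{x(0)}^{x(t)}\frac{dx}{p^3}\asymp e^t .$$
Since $x(t)$ sweeps out $[1,2]$ as $E$ varies, these initial conditions have volume $\asymp e^{-t}$. On them,
$$\frac{\partial x(t)}{\partial p(0)}=p(0)\frac{\partial x(t)}{\partial E}\asymp e^t,\qquad
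\frac{\partial x(t)}{\partial x(0)}=\frac{p(t)}{p(0)}-\sin x(0)\,\frac{\partial x(t)}{\partial E}\asymp e^t .$$

For $n=1$ and the initial vectors $(1,0)$, $(0,1)$, this gives $\mathrm{SALI}=O(e^{-2t})$.

For $n\ge2$, take the momentum directions $(e_1\pm e_2)/\sqrt2$. The pendulum component is at least of order $e^t$ and the rotor component is of order $t$, so $\mathrm{SALI}=O(te^{-t})$.

For the standard momentum basis, $V\ge|\det B_N|\gtrsim e^t$.

In each case, the integral with a larger exponent grows exponentially in $t$. ∎

The example also shows that no positive threshold makes the SALI infallible. A positive volume of ordered orbits falls below any given value.

## 5 Conclusions

For twist maps and convex Hamiltonian flows, the behavior of the SALI observed in [3] holds on almost every orbit lying on an invariant Lagrangian graph, in the sense of distribution in time. So do the GALI laws of [6]. Neither the regularity of the torus nor its frequency plays a role, because minimality of the action and the polynomial volume growth of $\mathbb R^n$ replace action–angle variables.

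The finite-time bounds attach an error volume to each threshold. They treat all these tori together, including those next to chaotic layers and those about to break up. For $n\ge2$ the bound is uniform in time.

The results have limits. They assume exact arithmetic. Tori inside stability islands, including the sample ordered orbits of [3], are not graphs in the original coordinates. They are covered only in symplectic coordinates, when these exist, in which they become graphs of a twist map. The particular 4D map of [3] has a force with nonzero mean, so it has no periodic generating function. Finally, for $n\ge2$ the best exponent valid uniformly in time lies between $1/(n+1)$ and $1$, and we have not determined it.
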